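\documentclass[reqno,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\slim}{s-lim}

\begin{document}
\title{Localization and Asymptotic Completeness for a\\
Disordered Particle Interacting with a Free One}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two quantum particles on $\Z^d$, $d\ge1$, coupled by a bounded
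interaction of finite range. One is subject to an iid random potential and
the other is not. We prove that the free particle does not delocalize its
partner. This holds for every interaction once the disorder is strong, and
for weak interactions whenever the one-particle model is completely
localized. In these regimes, almost surely, there is no singular continuous
spectrum, the wave operators are complete, and in every state the disordered
particle stays confined for all times. If the interaction also has a random
component, however small, the spectrum is purely absolutely continuous on the
spectrum of the non-interacting pair and pure point outside it. The scattering
thresholds are dense in intervals and the interaction is not compact. The
proofs rest on fractional-moment bounds for the two-body $T$-matrix.
\\[2ex]
(2020 Mathematics Subject Classification: 47B80, 81U10, 82B44)
\end{abstract}

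\tableofcontents

\section{Introduction}

\subsection{On localization in the presence of a mobile particle}

Anderson localization is known to survive short-range interactions among a
fixed number of particles, in regimes where each of them is localized. This
was proved by Chulaevsky and Suhov~\cite{CS} and by Aizenman and
Warzel~\cite{AW}; see also~\cite{KN}. Mavi and Schenker~\cite{MS} obtained
localization at low energies for a particle coupled to immobile oscillators.
At the other extreme, thermal noise makes a localized particle
diffuse~\cite{FSch}.

Between these lies the problem of a \emph{small bath}: a localized system
interacts with a second species which feels no disorder. The problem was
raised in~\cite{Nan,HGPB}, has been realized with cold atoms~\cite{RA}, and
has been studied numerically for a bath of one particle~\cite{BMAS}. Those
works concern a positive density of disordered particles, and find either
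outcome depending on the parameters. To our knowledge, the behavior at
infinite times has not been determined even for one particle of each species.

Already in that case there are two ways in which localization might fail.
The free particle has a continuum of energies, with which it can make up the
mismatch between localized orbitals, and so cause hops between them. It can
also bind to its partner, and the pair might then travel together. The
multiparticle localization theory does not address this, since it needs decay
of the Green function in the coordinates of every particle. The usual
scattering theory does not apply either. Every localized orbital opens a
channel, so that the thresholds are dense in intervals, and the interaction
is not compact.

Here we settle the two-body problem for strong disorder and for weak
interactions. The closest rigorous results with a mixed spectrum that we know
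of are those of Jak\v{s}i\'c and Molchanov~\cite{JM} and of Jak\v{s}i\'c and
Last~\cite{JL} on random surfaces. There the unperturbed operator is the free
Laplacian and each random variable is a perturbation of rank one. In our
model the randomness lies in the unperturbed operator, and each variable acts
with infinite rank.

\subsection{Statement of the main results}

Let $\Delta$ be the adjacency operator of $\Z^d$. On
$\HH=\ell^2(\Z^d)\otimes\ell^2(\Z^d)$ we consider
\begin{equation}\label{Ham}
H=H_0+W,\qquad H_0=h\otimes1+1\otimes k,\qquad
h=-\Delta+\lambda V,\qquad k=-\kappa\Delta ,
\end{equation}
with $\lambda,\kappa>0$. Configurations are written $a=(x_a,y_a)$, where
$x_a$ is the position of the disordered particle. We use the maximum norm
$|x|$, and set $\br{x}=1+|x|$.

For $\Lambda\subset\Z^d$, let $h_\Lambda$ be the restriction of $h$ to
$\ell^2(\Lambda)$ and let $\mu^\Lambda_{xx'}$ be its spectral measure for the
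vectors $\delta_x,\delta_{x'}$. The eigenfunction correlator is the total
variation $Q_\Lambda(x,x')=|\mu^\Lambda_{xx'}|(\R)$. The index $\Lambda$ is
omitted when $\Lambda=\Z^d$. Our assumptions are:
\begin{itemize}
\item[{\bf A1}] The $V(x)$ are iid, with a bounded and compactly supported
density $\varrho$.
\item[{\bf A2}] $W$ is multiplication by a bounded real function $W(x,y)$
which vanishes for $|x-y|>R$. It need not be translation invariant or of
fixed sign.
\item[{\bf A3}] The disordered particle on its own is completely localized:
\begin{equation}\label{loc}
\E\,Q_\Lambda(x,x')\le C_0\,e^{-\gamma|x-x'|}
\qquad\text{for all }\Lambda\subset\Z^d,\ x,x'\in\Lambda .
\end{equation}
\end{itemize}
Under {\bf A1}, the bound \eqref{loc} holds in every dimension for all large
$\lambda$, with $C_0$ and $\gamma>0$ independent of $\lambda$
\cite{AM,A94}, \cite[Ch.~10]{AWbook}. For $d=1$ it holds at every $\lambda>0$
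\cite{KS}, \cite[Ch.~12]{AWbook}. It implies that $h$ almost surely has an
orthonormal basis of eigenfunctions $\varphi_j$, with eigenvalues $E_j$.
Hence $H_0\cong\bigoplus_j(k+E_j)$ is purely absolutely continuous, with
spectrum
\[
\Sigma=\lambda\supp\varrho+[-2d(1+\kappa),\,2d(1+\kappa)] .
\]
Let $N_x=|\delta_x\rangle\langle\delta_x|\otimes1$ be the projection onto the
states with the disordered particle at $x$.

\begin{theorem}\label{thm:main}
Fix $d,R,\kappa,\varrho$ and positive numbers $w,\lambda_0,C_0,\gamma$. There
is $\varepsilon>0$ such that the following holds whenever {\bf A1}--{\bf A3}
are satisfied and
\begin{equation}\label{small}
\lambda\ge\lambda_0,\qquad \|W\|\le w,\qquad \|W\|^2\le\varepsilon\lambda .
\end{equation}
\begin{enumerate}
\item Almost surely, $H$ has no singular continuous spectrum, and the wave
operators $\Omega^\pm=\slim_{t\to\pm\infty}e^{itH}e^{-itH_0}$ exist and are
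asymptotically complete:
\begin{equation}
\operatorname{Ran}\Omega^+=\operatorname{Ran}\Omega^-=\HH_{\rm pp}(H)^\perp .
\end{equation}
\item Almost surely, for every $\psi\in\HH$,
\begin{equation}\label{tight}
\lim_{r\to\infty}\ \sup_{t\in\R}\ \sum_{|x|>r}\|N_xe^{-itH}\psi\|^2=0 .
\end{equation}
\item For every $a$ with $W(a)\neq0$ there are $C,c>0$ such that for all
$x$ and all $t_0\ge1$,
\begin{equation}\label{logspread}
\E\sup_{|t|\le t_0}\|N_xe^{-itH}\delta_a\|\le C\,t_0\,e^{-c|x-x_a|^{1/5}} .
\end{equation}
\end{enumerate}
In particular these conclusions hold
\begin{enumerate}
\item[(a)] for any $W$ as in {\bf A2}, at all sufficiently large $\lambda$;
\item[(b)] for any $\lambda$ at which {\bf A3} holds, so for any $\lambda>0$
if $d=1$, at all sufficiently small $\|W\|$.
\end{enumerate}
\end{theorem}

Thus every state orthogonal to the bound states is asymptotic, as
$t\to\pm\infty$, to one of the form
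$\sum_je^{-itE_j}\varphi_j\otimes e^{-itk}\chi_j^\pm$. The free particle
leaves, and its partner remains behind in the localized orbitals.

Theorem~\ref{thm:main} does not say where the bound states are. For a generic
interaction we can answer this too.

\begin{theorem}\label{thm:edge}
In the setting of Theorem~\ref{thm:main}, let the values $W(x,y)$,
$|x-y|\le R$, be independent random variables with absolutely continuous
laws. Assume that they are independent of $V$ and that every realization
satisfies \eqref{small}. Then almost surely $H$ is purely absolutely
continuous on $\Sigma\subset\sigma(H)$, and has only pure point spectrum
outside $\Sigma$.
\end{theorem}

\subsection{Remarks on the scope of the results}

Completeness is an effect of the disorder. At $\lambda=0$ a strong on-site
attraction produces a band of traveling pairs, which are orthogonal to
$\operatorname{Ran}\Omega^\pm$.

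Bound pairs also exist in the regime of the theorems. If
$\sup_xW(x,x)<-2d(1+\kappa)$, the trial vectors $\delta_{(x,x)}$ show that
$\inf\sigma(H)<\inf\Sigma$. In that case both spectral types in
Theorem~\ref{thm:edge} occur.

We leave open whether a translation-invariant $W$ can have eigenvalues inside
$\Sigma$. We obtain no rate in \eqref{tight} which is uniform in time; the
bound \eqref{logspread} confines the particle to distances of order
$(\log t_0)^5$. Finally, the proof uses that each position of the disordered
particle belongs to only finitely many interacting configurations. It
therefore does not cover a bath of two or more particles.

\subsection{Comments on the proof}

The Green function is not summable in the coordinate of the free particle. We
eliminate that coordinate by passing to the $T$-matrix, which lives on the
\emph{contact set}
\[
\Gamma=\{a: W(a)\ne0\}.
\]
On $\Gamma$ the non-interacting Green function does decay, since moving along
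$\Gamma$ requires moving the disordered particle. To show this we use its
convolution structure together with eigenfunction correlators, as was done
for composite systems in~\cite[Sec.~5.1]{AW}. We also show that it depends on
the potential in an almost local way (Section~\ref{sec:free}).

This locality allows a double decoupling of the kind used in~\cite{ASFH}. It
gives a rescaling inequality, and from it decay of the $T$-matrix at all
energies, including those in the continuum (Section~\ref{sec:decay}).

Two steps turn the decay into spectral information. In Section~\ref{sec:sc}
we average over the potential at one site, in the manner of Kotani~\cite{Ko}
and Simon and Wolff~\cite{SW}. This produces a decaying solution of the
homogeneous Lippmann--Schwinger equation at almost every point of the
singular continuous spectrum. The classical division argument~\cite{Ag},
carried out in all channels at once, makes it an eigenfunction. In
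Section~\ref{sec:proof} we show that no probability escapes to infinity in
the channel index, which is equivalent to completeness.

\section{The $T$-matrix and its fractional moments}\label{sec:T}

In Sections~\ref{sec:T}--\ref{sec:decay}, the letters $C,c,q$ denote positive
constants which, unless we say otherwise, depend only on the data fixed in
Theorem~\ref{thm:main}. For $a,b\in\Gamma$ we write $|a|=|x_a|$ and
$|a-b|=|x_a-x_b|$. At most $(2R+1)^d$ elements of $\Gamma$ share a value of
$x_a$.

Let $H_\Lambda$ and $H_{0,\Lambda}$ be the restrictions of $H$ and $H_0$ to
$\ell^2(\Lambda\times\Z^d)$. Note that the free particle is not confined.
Their resolvents at $z\in\C^+$ are $G_\Lambda(z)$ and $G_{0,\Lambda}(z)$. Let
$P$ be the projection onto $\ell^2(\Gamma_\Lambda)$, where
$\Gamma_\Lambda=\{a\in\Gamma:x_a\in\Lambda\}$. On that space we define the
bounded operators
\begin{equation}
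K_\Lambda(z)=PG_{0,\Lambda}(z)P,\qquad T_\Lambda(z)=W-WG_\Lambda(z)W .
\end{equation}
Both have symmetric kernels. Dropping $\Lambda$ and $z$, the resolvent
identity gives
\begin{equation}\label{LS}
GW=G_0T,\qquad WG=TG_0,\qquad T=W-WKT .
\end{equation}

A \emph{cut} of $\Lambda$ is a partition into finitely many blocks $B$.
Primes denote the objects in which $h_\Lambda$ is replaced by
$h'=\bigoplus_Bh_B$. Thus $K'=\bigoplus_BK_B$ and $T'=\bigoplus_BT_B$, and
the blocks are independent. We set
\[
D=K_\Lambda-K',
\]
and write $\partial$ for the set of endpoints of lattice edges which join
different blocks. By \eqref{LS},
\[
T-T'=WG'(H_0-H_0')GW=T'G_0'(H_0-H_0')G_0T=T'(G_0'-G_0)T .
\]
The same computation applies with the primes interchanged, so
\begin{equation}\label{cutid}
T-T'=-T'DT=-TDT' .
\end{equation}

We use two standard averaging estimates, neither of which involves the rank
of the perturbation. Let $A$ be bounded and self-adjoint, let $N,N'$ be
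orthogonal projections, and let $\phi=N\phi$ and $\phi'=N'\phi'$ be unit
vectors. First, for Borel sets $S\subset\R$ one has \cite{CH}
\begin{equation}\label{specav}
\int_\R\br{\phi,1_S(A+\xi N)\phi}\,d\xi\le|S| .
\end{equation}
Second, for $z\in\C^+$ and $t>0$, with a universal constant,
\begin{equation}\label{weak}
\big|\{(\xi,\xi')\in[-1,1]^2:\
|\br{\phi,(A+\xi N+\xi'N'-z)^{-1}\phi'}|>t\}\big|\le C/t ,
\end{equation}
and likewise with a single variable when $N=N'$. This is
\cite[Prop.~3.2]{AENSS}, in the form given in \cite[Sec.~2]{AW}.

\begin{lemma}\label{lem:apriori}
Under \eqref{small}, for all $\Lambda$, $z\in\C^+$ and
$a,b\in\Gamma_\Lambda$,
\begin{equation}\label{apriori}
\E|T_\Lambda(a,b;z)|^{1/2}\le C,\qquad\text{and}\qquad
\E|T_\Lambda(a,b;z)|^{1/2}\le C\varepsilon^{1/2}\quad\text{if }a\ne b .
\end{equation}
The constant does not depend on $\varepsilon$.
\end{lemma}
\begin{proof}
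The potential enters $H_\Lambda$ as $\lambda\sum_xV(x)N_x$. Apply
\eqref{weak}, rescaled, to $V(x_a)$ and $V(x_b)$. This gives
$\mathbb P(|G_\Lambda(a,b;z)|>t)\le C/(\lambda t)$, and hence
$\E|G_\Lambda(a,b;z)|^{1/2}\le C\lambda^{-1/2}$. The term $WG_\Lambda W$
therefore contributes at most $C\|W\|\lambda^{-1/2}$. The term $W$ is
diagonal and bounded by $w$.
\end{proof}

\section{Implications of localization for the non-interacting pair}
\label{sec:free}

Let $g(y;z)=\br{\delta_y,(k-z)^{-1}\delta_0}$. The thresholds of the free
particle, and the distance to them, are
\[
\TT=\{2\kappa(d-2i):0\le i\le d\},\qquad \tau(e)=\min\{1,\dist(e,\TT)\}.
\]
The facts we need about $k$ are collected in the next lemma, which is proved
in Appendix~\ref{app:g}.

\begin{lemma}\label{lem:g}
\begin{enumerate}
\item If $\|f\|_*:=\sum_y\br{y}^2|f(y)|<\infty$, then the spectral measure of
$k$ for $f$ has a density $\sigma_f\in C^2(\R\setminus\TT)$, and
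\begin{equation}\label{density}
|\sigma_f^{(n)}(e)|\le C\tau(e)^{-3}\|f\|_*^2,\qquad n=0,1,2 .
\end{equation}
\item There is a function $\Phi$ with $1\le\Phi\le C\tau^{-3}$ and
$\Phi-1\in L^1(\R)$ such that for all $z=e+i\eta\in\C^+$ and $\theta>0$,
\begin{equation}\label{gbound}
|g(y;z)|\le C\Phi(e)^{2/3},\qquad
|g(y;z+i\theta)-g(y;z)|\le C\br{y}\theta^{1/4}\Phi(e) .
\end{equation}
\end{enumerate}
\end{lemma}

The kernel of $K_\Lambda$ is the convolution
\begin{equation}\label{conv}
K_\Lambda(a,b;z)=\int g(y_a-y_b;z-e)\,\mu^\Lambda_{x_ax_b}(de) .
\end{equation}
We measure the effect of the thresholds at energy $E$ by
\begin{equation}\label{M}
M_\Lambda(x;E)=\int\Phi(E-e)\,\mu^\Lambda_{xx}(de).
\end{equation}
By \eqref{specav},
\begin{equation}\label{EM}
\E M_\Lambda(x;E)\le1+\lambda^{-1}\|\varrho\|_\infty\|\Phi-1\|_1\le C .
\end{equation}
The following bounds are deterministic. They will be used both in the mean
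and at individual energies.

\begin{lemma}\label{lem:K}
Let $z=E+i\eta\in\C^+$ and $a,b\in\Gamma_\Lambda$, and put
$m=M_\Lambda(x_a;E)+M_\Lambda(x_b;E)$. Then
\begin{equation}\label{K1}
|K_\Lambda(a,b;z)|\le Cm^{2/3}Q_\Lambda(x_a,x_b)^{1/3}.
\end{equation}
For any cut of $\Lambda$ and any $\theta>0$,
\begin{equation}\label{K2}
|D(a,b;z)|\le C\br{a-b}(m+m')\,\theta^{1/4}
+2d\,\theta^{-2}\sum_{x\in\partial}Q_\Lambda(x_a,x) .
\end{equation}
\end{lemma}
\begin{proof}
We have $2|\mu_{xx'}|\le\mu_{xx}+\mu_{x'x'}$. So \eqref{K1} follows from
\eqref{conv}, \eqref{gbound} and H\"older's inequality for the measure
$|\mu^\Lambda_{x_ax_b}|$.

By the second bound in \eqref{gbound}, replacing $z$ by $z+i\theta$ changes
$D(a,b;z)$ by at most the first term of \eqref{K2}. At the shifted energy,
\[
D(a,b;z+i\theta)=i\int_0^\infty e^{it(z+i\theta)}
\big(e^{-ith_\Lambda}-e^{-ith'}\big)(x_a,x_b)\;e^{-itk}(y_a,y_b)\,dt .
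\]
By Duhamel's formula the difference of the two propagators has modulus at
most $2d\,t\sum_{x\in\partial}Q_\Lambda(x_a,x)$. Integration over $t$ gives
the second term.
\end{proof}

\begin{corollary}\label{cor:D}
For every $\Lambda$, every cut and every $z\in\C^+$,
\begin{equation}\label{ED}
\E|D(a,b;z)|\le C
e^{-c\,[\,|a-b|+\dist(x_a,\partial)+\dist(x_b,\partial)\,]} .
\end{equation}
\end{corollary}
\begin{proof}
Apply \eqref{K1} to $\Lambda$ and to the blocks. With \eqref{loc},
\eqref{EM} and H\"older's inequality this gives
$\E|D(a,b)|\le Ce^{-\gamma|a-b|/3}$.

Let $r=\dist(x_a,\partial)$. The sum in \eqref{K2} has mean at most
$Ce^{-\gamma r/2}$, so the choice $\theta=e^{-\gamma r/5}$ gives
$\E|D(a,b)|\le C\br{a-b}e^{-\gamma r/20}$. Take the geometric mean of the two
bounds, and use $\dist(x_b,\partial)\le r+|a-b|$.
\end{proof}

\section{Decay along the contact set}\label{sec:decay}

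\subsection{The fractional-moment bound}

From now on $s=1/100$. We make no attempt to optimize the exponents.

\begin{theorem}\label{thm:decay}
If $\varepsilon$ in \eqref{small} is small enough, then for all
$\Lambda\subset\Z^d$, $z\in\C^+$ and $a,b\in\Gamma_\Lambda$,
\begin{equation}\label{decay}
\E|T_\Lambda(a,b;z)|^s\le Ce^{-c|a-b|^{1/5}} .
\end{equation}
\end{theorem}

Let $f(L)$ be the supremum of the left side over all $\Lambda$, $z$ and
$a,b$ with $|a-b|\ge L$. This function is non-increasing, and it is bounded
by Lemma~\ref{lem:apriori}. It satisfies the following rescaling inequality,
whose proof is deferred to Subsection~\ref{sub:resc}.

\begin{lemma}\label{lem:resc}
For all integers $L\ge1$, with constants independent of $\varepsilon$,
\begin{equation}\label{resc}
f(5L)\le CL^{2d}\big(f(L)^{3/2}+e^{-cL}\big) .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
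Since $5^{1/5}<3/2$, there is an integer $L_0$ such that
\[
CL^{2d}\big(e^{-\frac32L^{1/5}}+e^{-cL}\big)\le e^{-(5L)^{1/5}}
\qquad\text{for all }L\ge L_0 .
\]
By \eqref{apriori} and Jensen's inequality,
$f(L_0)\le(C\varepsilon^{1/2})^{2s}$. Choose $\varepsilon$ so that this is at
most $e^{-L_0^{1/5}}$. Induction then gives $f(L)\le e^{-L^{1/5}}$ for
$L=5^nL_0$, and \eqref{decay} follows by monotonicity.
\end{proof}

This fixes $\varepsilon$. We shall also need a bound which holds uniformly as
the real axis is approached. Set
\[
T^\sharp_\Lambda(a,b;E)=\sup_{0<\eta\le1}|T_\Lambda(a,b;E+i\eta)| .
\]

\begin{corollary}\label{cor:max}
Fix $\Lambda$. For almost every pair $(V|_\Lambda,E)$ there is a constant
$C=C(V|_\Lambda,E)$ such that
\begin{equation}\label{max}
T^\sharp_\Lambda(a,b;E)\le C\br{a}^qe^{-c|a-b|^{1/5}}
\quad(a,b\in\Gamma_\Lambda),\qquad
\sum_{x\in\Lambda}\frac{M_\Lambda(x;E)}{\br{x}^{d+1}}\le C .
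\end{equation}
\end{corollary}
\begin{proof}
Let $F(z)=(z+i)^{-2/s}\,T_\Lambda(a,b;z)$. For each $\eta_0>0$ the function
$F(\cdot+i\eta_0)$ lies in the Hardy space $H^s(\C^+)$. The Hardy--Littlewood
maximal theorem for that space \cite[Thm.~II.3.1]{Ga} states that
\[
\int\sup_{\eta>\eta_0}|F(E+i\eta)|^s\,dE\le C\int|F(E+i\eta_0)|^s\,dE .
\]
Take expectations, use \eqref{decay}, and let $\eta_0\downarrow0$. The result
is
\[
\int\E\,T^\sharp_\Lambda(a,b;E)^s\,\frac{dE}{4+E^2}\le Ce^{-c|a-b|^{1/5}} .
\]
Hence
$\sum_{a,b}\br{a}^{-d-1}e^{\frac c2|a-b|^{1/5}}T^\sharp_\Lambda(a,b;E)^s$ is
finite almost everywhere, which gives the first bound. The second follows
from \eqref{EM}.
\end{proof}

\subsection{Derivation of the rescaling inequality}\label{sub:resc}

\begin{proof}[Proof of Lemma~\ref{lem:resc}]
Let $|a-b|\ge5L$. Cut $\Lambda$ into
\[
B_1=\{x\in\Lambda:|x-x_a|\le2L\},\qquad
B_2=\{x\in\Lambda:|x-x_b|\le2L\},
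\]
and the remainder. Then $T'(a,b)=0$, and both $x_a$ and $x_b$ have distance
at least $2L$ from $\partial$. Two applications of \eqref{cutid} give
\begin{equation}\label{expand}
T_\Lambda(a,b)=\sum_{u\in\Gamma_{B_1}}\sum_{v\in\Gamma_{B_2}}
T_{B_1}(a,u)\,Y(u,v)\,T_{B_2}(v,b),\qquad Y=-D+DT_\Lambda D .
\end{equation}

We first bound the middle factor. By subadditivity and H\"older's inequality,
\[
\E|(DT_\Lambda D)(u,v)|^{1/6}\le\sum_{u',v'}
\Big(\E|D(u,u')|^{1/2}\;\E|T_\Lambda(u',v')|^{1/2}\;
\E|D(v',v)|^{1/2}\Big)^{1/3} .
\]
So \eqref{apriori}, \eqref{ED} and Jensen's inequality yield
\begin{equation}\label{Y}
\E|Y(u,v)|^{1/6}\le Ce^{-c[\dist(x_u,\partial)+\dist(x_v,\partial)]} .
\end{equation}

The two outer factors in \eqref{expand} are independent of each other. By
H\"older's inequality, the $s$-th moment of the term $(u,v)$ is at most
\begin{equation}\label{term}
\Big(\E|T_{B_1}(a,u)|^{8s/7}\;\E|T_{B_2}(v,b)|^{8s/7}\Big)^{7/8}
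\Big(\E|Y(u,v)|^{8s}\Big)^{1/8} .
\end{equation}
Each expectation here is bounded, because $8s<1/6$. There are two cases.

If $|u-a|<L$ or $|v-b|<L$, then $x_u$ or $x_v$ has distance at least $L$ from
$\partial$. By \eqref{Y}, the quantity \eqref{term} is at most $Ce^{-cL}$.

Otherwise, write $8s/7=\beta s+(1-\beta)/2$ with $\beta=342/343$.
Interpolating between the moments of order $s$ and $1/2$ bounds each of the
first two expectations by $Cf(L)^\beta$. Then \eqref{term} is at most
$Cf(L)^{7\beta/4}\le Cf(L)^{3/2}$.

The sum \eqref{expand} has at most $CL^{2d}$ terms, and \eqref{resc} follows.
\end{proof}

\section{Absence of singular continuous spectrum}\label{sec:sc}

In this section and in Subsection~\ref{sub:compl}, constants may depend on
the realization, on the energy, and on the configuration $a$ fixed below.
They never depend on $\eta$, on $j$, or on the other lattice points.

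As recalled in Appendix~\ref{app:sule}, the following holds almost surely.
For $\Lambda=\Z^d$, and for $\Lambda$ the complement of any single site,
\begin{equation}\label{Qas}
Q_\Lambda(x,x')\le C_\Lambda\br{x}^{d+1}e^{-\gamma|x-x'|/2} .
\end{equation}
Moreover, the $\varphi_j$ can be taken real, and have centers $x_j$ with
\begin{equation}\label{sule}
|\varphi_j(x)|\le C\br{x_j}^{q}e^{-\gamma|x-x_j|/2},\qquad
\#\{j:|x_j|\le r\}\le C(1+r)^{2d+1} .
\end{equation}

Let $\nu_a$ be the spectral measure of $H$ for $\delta_a$. Let $\HH_1$ be the
smallest closed $H$-invariant subspace which contains $\ell^2(\Gamma)$. On
$\HH_1^\perp$ we have $W=0$, so there $H$ coincides with $H_0$ and is
absolutely continuous. It therefore suffices to study the measures $\nu_a$
with $a\in\Gamma$.

\begin{theorem}\label{thm:sc}
For each $a\in\Gamma$, almost surely $\nu_a$ has no singular continuous part.
\end{theorem}

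Fix $a$. After a translation we may assume $x_a=0$. Put
$\Lambda_0=\Z^d\setminus\{0\}$.

\subsection{Regular energies}

\begin{definition}
An energy $E$ is \emph{regular} if \eqref{max} holds for $\Lambda=\Lambda_0$,
if $E-\lambda V(0)\notin\TT$, and if for some $c>0$
\begin{equation}\label{thr}
\tau(E-E_j)\ge c\br{x_j}^{-d-2}\qquad\text{for all }j .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:reg}
Almost surely, the energies which are not regular lie in the union of a
countable set and a $\nu_a$-null set.
\end{lemma}
\begin{proof}
If a random Borel set $S$ does not depend on $V(0)$, then \eqref{specav} with
$N=N_0$ gives
\begin{equation}\label{kotani}
\E\,\nu_a(S)\le\lambda^{-1}\|\varrho\|_\infty\,\E|S| .
\end{equation}
This applies to the set on which \eqref{max} fails for $\Lambda_0$. That set
is almost surely Lebesgue-null by Corollary~\ref{cor:max}, and hence
$\nu_a$-null.

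The eigenvalues $E_j$ do depend on $V(0)$, so we approximate them. For
integers $r\ge1$ let $B_r=\{x:0<|x|\le2r\}$, and let $S_r$ be the
$r^{-d-2}$-neighborhood of $\sigma(h_{B_r})+\TT$. This set is independent of
$V(0)$, and $|S_r|\le Cr^{-2}$. By \eqref{kotani},
$\sum_r\nu_a(S_r)<\infty$ almost surely. Thus $\nu_a$-almost every $E$ lies
in only finitely many $S_r$. Fix such an $E$.

If $|x_j|=r$, then by \eqref{sule} the part of $\varphi_j$ outside $B_r$ has
norm at most $Ce^{-cr}$. Therefore
$\dist(E_j,\sigma(h_{B_r}))\le Ce^{-cr}$ for large $r$. It follows that
$\tau(E-E_j)\ge\frac12|x_j|^{-d-2}$ for all but finitely many $j$. The
remaining conditions hold unless $E$ belongs to the countable set
$(\{E_j\}_j\cup\{\lambda V(0)\})+\TT$.
\end{proof}

\subsection{From singularities to eigenfunctions}

\begin{lemma}\label{lem:eig}
Assume \eqref{Qas} and \eqref{sule}. If $E$ is regular and
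$|G(a,a;E+i\eta)|\to\infty$ as $\eta\downarrow0$, then $E$ is an eigenvalue
of $H$.
\end{lemma}
\begin{proof}
Throughout, $z=E+i\eta$ with $0<\eta\le1$.

\emph{i) The effect of removing the origin.}
By \eqref{thr}, \eqref{sule} and $\Phi\le C\tau^{-3}$,
\[
M(x;E)=\sum_j\Phi(E-E_j)\varphi_j(x)^2\le C\br{x}^q .
\]
Cut $\Z^d$ into $\{0\}$ and $\Lambda_0$. By regularity $M'(x;E)$ is
polynomially bounded as well. So \eqref{K1} and \eqref{Qas} give
\begin{equation}\label{Kas}
|K(b,b';z)|+|K'(b,b';z)|\le C\br{b}^qe^{-c|b-b'|} .
\end{equation}
The set $\partial$ consists of the origin and its neighbors. Thus \eqref{K2}
with $\theta=e^{-\gamma|b|/5}$ gives
$|D(b,b';z)|\le C\br{b}^q\br{b'}^qe^{-c|b|}$. The geometric mean of this
bound and \eqref{Kas} shows that, for some $c_1>0$,
\begin{equation}\label{Das}
|D(b,b';z)|\le Ce^{-c_1(|b|+|b'|)} .
\end{equation}

\emph{ii) A decaying solution.}
Let
\[
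v_\eta=T(z)\delta_a,\qquad n_\eta=\sum_{b\in\Gamma}e^{-c_1|b|}|v_\eta(b)| .
\]
Since $v_\eta(a)=W(a)-W(a)^2G(a,a;z)$, we have $n_\eta\to\infty$. If
$x_b\neq0$, then \eqref{cutid} reads
\[
v_\eta(b)=-\sum_{b'\in\Gamma_{\Lambda_0}}T_{\Lambda_0}(b,b';z)\,(Dv_\eta)(b') .
\]
By \eqref{max} and \eqref{Das},
\begin{equation}\label{vdec}
|v_\eta(b)|\le Cn_\eta\,e^{-c|b|^{1/5}} .
\end{equation}
For $x_b=0$ this holds by the definition of $n_\eta$.

Along a subsequence $\eta\downarrow0$, the vectors $v_\eta/n_\eta$ converge
pointwise to some $u$ with $|u(b)|\le Ce^{-c|b|^{1/5}}$. By dominated
convergence $\sum_be^{-c_1|b|}|u(b)|=1$, so $u\ne0$.

By \eqref{conv} and \eqref{gbound}, the kernel of $K(z)$ has a limit $K_+$ as
$\eta\downarrow0$, which obeys \eqref{Kas}. Divide the identity
$v_\eta=W\delta_a-WK(z)v_\eta$ by $n_\eta$ and pass to the limit. This gives
\begin{equation}\label{hom}
u=-WK_+u .
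\end{equation}
All sums here and below converge absolutely, by \eqref{Kas} and the decay
of $u$.

\emph{iii) No channel carries flux.}
By \eqref{hom}, the number $\br{u,K_+u}=-\br{WK_+u,K_+u}$ is real. Extend $u$
by zero off $\Gamma$ and write $u=\sum_j\varphi_j\otimes u_j$. Then
\eqref{sule} gives
\begin{equation}\label{uj}
\|u_j\|_*\le Ce^{-c|x_j|^{1/5}} .
\end{equation}
Put $e_j=E-E_j$, which is not in $\TT$. In the identity
\[
\im\br{u,K(z)u}=\sum_j\im\br{u_j,(k-e_j-i\eta)^{-1}u_j}
\]
the left side tends to zero. Each term on the right is non-negative and tends
to $\pi\sigma_{u_j}(e_j)$. Hence $\sigma_{u_j}(e_j)=0$ for every $j$.

\emph{iv) Square summability.}
The density $\sigma_{u_j}$ is non-negative and $C^2$ near $e_j$, so its
derivative vanishes there too. By \eqref{density},
\[
\sigma_{u_j}(e)\le C\tau(e_j)^{-3}\|u_j\|_*^2\,(e-e_j)^2
\qquad\text{for }|e-e_j|\le\tau(e_j)/2 .
\]
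Outside this interval $(e-e_j)^{-2}\le4\tau(e_j)^{-2}$. Therefore, by
\eqref{sule}, \eqref{thr} and \eqref{uj},
\[
\sum_j\int\frac{\sigma_{u_j}(e)}{(e-e_j)^2}\,de
\le C\sum_j\tau(e_j)^{-3}\|u_j\|_*^2<\infty .
\]
It follows that $G_0(z)u$ converges in norm to some $\psi\in\HH$, with
$(H_0-E)\psi=u$ and $P\psi=K_+u$. In particular $\psi\neq0$. By \eqref{hom}
we have $u=-W\psi$, that is, $H\psi=E\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sc}]
By the theorem of de la Vall\'ee Poussin, the singular part of $\nu_a$ is
carried by the energies at which $\im G(a,a;E+i\eta)\to\infty$. Since $H$ has
at most countably many eigenvalues, Lemmas~\ref{lem:reg} and \ref{lem:eig}
show that it is carried by a countable set.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Completeness of the wave operators}\label{sub:compl}

We use Pearson's theorem \cite[Thm.~XI.7]{RS}: if $A,B$ are bounded and
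self-adjoint, $J$ is bounded, and $AJ-JB$ is of trace class, then
$e^{itA}Je^{-itB}P_{\rm ac}(B)$ converges strongly as $t\to\pm\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
Singular continuous spectrum is excluded by Theorem~\ref{thm:sc}. It remains
to show that $\Omega^\pm$ exist and have range $\HH_{\rm ac}(H)$. By complex
conjugation it suffices to treat $\Omega^+$.

\emph{i) Individual channels.}
Let $\Pi_j=|\varphi_j\rangle\langle\varphi_j|\otimes1$. It commutes with
$H_0$, and
\[
\|W\Pi_j\|_{\rm trace}\le\sum_{b\in\Gamma}|W(b)|\,|\varphi_j(x_b)|<\infty .
\]
By Pearson's theorem $\Omega^+$ exists on the range of each $\Pi_j$, and
hence on $\HH$. It is an isometry, and its range is a closed subspace of
$\HH_{\rm ac}(H)$ which reduces $H$.

Now interchange $H$ and $H_0$. For $\psi\in\HH_{\rm ac}(H)$, the vectors
$e^{itH_0}\Pi_je^{-itH}\psi$ converge in norm as $t\to\infty$. Their weak
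limit is $\Pi_j(\Omega^+)^*\psi$. Thus
\begin{equation}\label{pj}
p_j:=\lim_{t\to\infty}\|\Pi_je^{-itH}\psi\|^2=\|\Pi_j(\Omega^+)^*\psi\|^2 .
\end{equation}
Consequently $\psi\in\operatorname{Ran}\Omega^+$ as soon as
$\sum_jp_j\ge\|\psi\|^2$.

\emph{ii) The sum over channels.}
Take $\psi=P_{\rm ac}(H)\delta_a$ with $a\in\Gamma$, and let $\rho$ be the
density of its spectral measure. Write $\Pi_{\le J}=\sum_{j\le J}\Pi_j$ and
$\Pi_{>J}=1-\Pi_{\le J}$. Take Abel means in \eqref{pj}, and apply
Plancherel's identity and Fatou's lemma. With $z=E+i\eta$ this gives
\begin{equation}\label{fatou}
\sum_{j\le J}p_j\ \ge\ \int\liminf_{\eta\downarrow0}\,
\frac\eta\pi\|\Pi_{\le J}G(z)\psi\|^2\,dE .
\end{equation}
For almost every $E$ we have $\frac\eta\pi\|G(z)\psi\|^2\to\rho(E)$. Since
$\delta_a-\psi$ has a singular spectral measure, we also have
$\eta\|G(z)(\delta_a-\psi)\|^2\to0$ for almost every $E$. Fix an $E$ with
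these two properties for which \eqref{max} holds with $\Lambda=\Z^d$.

By \eqref{LS}, $W(a)G(z)\delta_a=G_0(z)v$, where
$v=T(z)\delta_a=\sum_j\varphi_j\otimes v_j$. The Cauchy--Schwarz inequality
and \eqref{max} give, uniformly in $0<\eta\le1$,
\[
\|v_j\|_{\ell^1}^2\le\Big(\sum_{b\in\Gamma}|\varphi_j(x_b)|\,|v(b)|\Big)^2
\le C\sum_x\br{x}^{-d-1}\varphi_j(x)^2 .
\]
Hence, by \eqref{gbound},
\begin{align*}
W(a)^2\,\eta\|\Pi_{>J}G(z)\delta_a\|^2
&=\sum_{j>J}\im\br{v_j,(k+E_j-z)^{-1}v_j}\\
&\le C\sum_{j>J}\sum_x\br{x}^{-d-1}\Phi(E-E_j)\varphi_j(x)^2 .
\end{align*}
The right side does not depend on $\eta$. It tends to zero as $J\to\infty$,
because the sum over all $j$ equals $\sum_x\br{x}^{-d-1}M(x;E)$, which is
finite. So the integrand in \eqref{fatou} increases to $\rho(E)$ as
$J\to\infty$. By monotone convergence,
$\sum_jp_j\ge\int\rho=\|\psi\|^2$.

\emph{iii) Conclusion.}
The range of $\Omega^+$ contains $P_{\rm ac}(H)\delta_a$ for all
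$a\in\Gamma$, and therefore contains $P_{\rm ac}(H)\HH_1$. On $\HH_1^\perp$
the two evolutions agree, so $\Omega^+$ is the identity there. Thus
$\operatorname{Ran}\Omega^+=\HH_{\rm ac}(H)$.
\end{proof}

\subsection{Confinement of the disordered particle}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts 2 and 3]
The vectors which satisfy \eqref{tight} with the supremum restricted to
$t\ge0$ form a closed subspace. It contains the eigenvectors of $H$. It also
contains each $\psi=\Omega^+(\varphi_j\otimes\chi)$. Indeed,
$e^{-itH}\psi-e^{-itE_j}\varphi_j\otimes e^{-itk}\chi\to0$ as $t\to\infty$,
and the orbit over any bounded time interval is compact. By part~1 these
vectors span $\HH$. Negative times are treated with $\Omega^-$. This proves
part~2.

For part 3, let $z$ be non-real and at distance at least $1/t_0$ from
$\sigma(H)\cup\sigma(H_0)$. Then
$\|N_xG_0(z)\delta_b\|\le t_0\,Q(x,x_b)$, and by \eqref{LS}
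\[
|W(a)|\,\|N_xG(z)\delta_a\|\le t_0\sum_{b\in\Gamma}Q(x,x_b)\,|T(b,a;z)| .
\]
The variable $X=\|N_xG(z)\delta_a\|/t_0$ is at most one. So \eqref{loc},
\eqref{decay} and the Cauchy--Schwarz inequality give
\[
\E X\le\E X^{s/2}\le Ce^{-c|x-x_a|^{1/5}} .
\]
In the lower half plane we have used $T(\bar z)=T(z)^*$. Now represent
$e^{-itH}$ by Cauchy's formula on a non-random rectangle of bounded length,
with horizontal sides $\im z=\pm1/t_0$ and vertical sides at distance at
least one from both spectra. On it $|e^{-itz}|\le e$ for $|t|\le t_0$, and
\eqref{logspread} follows.
\end{proof}

\subsection{Purity of the continuum}

We use the theorem of Jak\v{s}i\'c and Last~\cite{JL}. It concerns operators
$H_0+\sum_aW(a)|\delta_a\rangle\langle\delta_a|$ with orthonormal $\delta_a$
and independent, absolutely continuous couplings. It states that if the
cyclic subspaces of $\delta_a$ and $\delta_b$ are almost surely not
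orthogonal, then $\nu_a$ and $\nu_b$ are almost surely equivalent. The last
paragraph below is their argument for purity.

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Almost surely $\Gamma=\{|x-y|\le R\}$. By Fubini's theorem, part~1 of
Theorem~\ref{thm:main} holds for almost every $(V,W)$. Hence
$\sigma_{\rm ac}(H)=\Sigma$, and the spectrum outside $\Sigma$ is pure point.
It remains to show that the measures $\nu_a$, $a\in\Gamma$, have no singular
part in $\Sigma$. We condition on $V$.

If $n$ is the graph distance between $a$ and $b$ in $\Z^{2d}$, then
$\br{\delta_a,H^n\delta_b}\ne0$, since all shortest paths contribute with the
same sign. So almost surely all the $\nu_a$ are equivalent.

Suppose that $\nu_a(S)=0$. Then $1_S(H)$ vanishes on $\HH_1$. This subspace
is invariant under $H$ and $H_0$, and hence under $\Omega^+$. By the
intertwining property, $1_S(H_0)$ vanishes on $\HH_1$ as well. The spectral
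measure of $H_0$ for $\delta_{(x,x)}$ has density
$\sum_j\varphi_j(x)^2\sigma_{\delta_0}(E-E_j)$, and $\sigma_{\delta_0}$ is
positive almost everywhere on $(-2d\kappa,2d\kappa)$. Since $x$ is arbitrary
and the $E_j$ are dense in $\sigma(h)$, we conclude that $|S\cap\Sigma|=0$.

It follows that for Lebesgue-almost every $E\in\Sigma$ the boundary value
$G(a,a;E+i0)$ is finite and has positive imaginary part. The set of energies
with this property carries no singular part of $\nu_a$. By the rank-one
formula it does not depend on $W(a)$. Its complement in $\Sigma$ is thus a
Lebesgue-null set independent of $W(a)$. By \eqref{specav}, applied to the
variable $W(a)$, that complement is almost surely $\nu_a$-null.
\end{proof}

\appendix
\bigskip
\noindent{\LARGE\bf Appendix}

\section{Estimates on the free Green function}\label{app:g}

\begin{proof}[Proof of Lemma~\ref{lem:g}]
\emph{1.} Let $\mathcal E(p)=-2\kappa\sum_i\cos p_i$. By the coarea formula
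$\sigma_f=\sigma[\,|\hat f|^2]$, where
\[
\sigma[F](e)=(2\pi)^{-d}\int_{\mathcal E=e}\frac{F}{|\nabla\mathcal E|}\,dS .
\]
For continuous $F$ this is continuous off $\TT$. The level sets have
uniformly bounded area, since each coordinate circle meets them at most
twice. Moreover
\[
\dist(\mathcal E(p),\TT)\le2\kappa\sum_i(1-|\cos p_i|)
\le\frac{|\nabla\mathcal E(p)|^2}{2\kappa} .
\]
Integration by parts shows that off $\TT$
\[
\sigma[F]'=\sigma[\mathcal LF],\qquad
\mathcal LF=\operatorname{div}
\big(F\,\nabla\mathcal E/|\nabla\mathcal E|^2\big).
\]
For $n\le2$ we have
$|\mathcal L^nF|\le C|\nabla\mathcal E|^{-2n}\|F\|_{C^2}$. Since
$\||\hat f|^2\|_{C^2}\le C\|f\|_*^2$, we obtain \eqref{density}.

\emph{2.} In one dimension,
\[
g_1(y;z)=\frac{i\,e^{i\vartheta|y|}}{2\kappa\sin\vartheta},\qquad
z=-2\kappa\cos\vartheta,\quad \im\vartheta>0 .
\]
Let $\tau_1(e)=\min\{1,|e-2\kappa|,|e+2\kappa|\}$, with $e=\operatorname{Re}z$.
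From $|2\kappa\sin\vartheta|^2=|z^2-4\kappa^2|$ we get
$|g_1|\le C\tau_1^{-1/2}$ and $|\partial_zg_1|\le C\br{y}\tau_1^{-3/2}$.
Hence
\[
|g_1(y;z+i\theta)-g_1(y;z)|
\le C\br{y}\min\{\tau_1^{-1/2},\theta\tau_1^{-3/2}\}
\le C\br{y}\theta^{1/4}\tau_1^{-3/4} .
\]

In general, write $y=(y_1,\tilde y)$. Then
$g(y;z)=\int g_1(y_1;z-e')\,\pi_{\tilde y}(de')$, where $\pi_{\tilde y}$ is
the spectral measure of the $(d-1)$-dimensional free operator for
$\delta_{\tilde y},\delta_0$. By Fourier transformation,
$|\pi_{\tilde y}|\le\pi_0$. For $d=1$ take $\pi_0$ to be the unit mass at the
origin. Set
\[
\Phi(e)=\int\tau_1(e-e')^{-3/4}\,\pi_0(de') .
\]
Then $\Phi\ge1$ and $\Phi-1\in L^1$. The bounds \eqref{gbound} follow from
the one-dimensional ones and Jensen's inequality.

It remains to show $\Phi\le C\tau^{-3}$, which is clear for $d=1$. For
$d\ge2$, the singular points $e'=e\pm2\kappa$ of the integrand have distance
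at least $\tau(e)$ from the thresholds in dimension $d-1$. Within distance
$\tau(e)/2$ of them, $\pi_0$ has density at most $C\tau(e)^{-3}$ by part~1.
Elsewhere the integrand is at most $C\tau(e)^{-3/4}$.
\end{proof}

\section{From eigenfunction correlators to localized orbitals}\label{app:sule}

We recall the standard derivation of \eqref{Qas} and \eqref{sule};
cf.~\cite{DJLS} and \cite[App.~B]{AW}. By \eqref{loc}, the sum
\[
\sum_{x,x'}\br{x}^{-d-1}e^{\gamma|x-x'|/2}Q_\Lambda(x,x')
\]
has finite mean. This gives \eqref{Qas} for any countable family of sets
$\Lambda$.

By \eqref{Qas} and the RAGE theorem, $h$ has pure point spectrum. The
spectrum is then almost surely simple~\cite{Si}, so that
$Q(x,x')=\sum_j|\varphi_j(x)\varphi_j(x')|$. Since $\varphi_j$ is normalized,
there is a site $x_j$ with $\varphi_j(x_j)^2\ge c_d\br{x_j}^{-d-1}$, where
$c_d^{-1}=\sum_x\br{x}^{-d-1}$. The inequality
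$|\varphi_j(x)|\le Q(x_j,x)/|\varphi_j(x_j)|$ gives the first bound in
\eqref{sule}. As $\sum_j\varphi_j(x)^2=1$, at most $\br{x}^{d+1}/c_d$ indices
have $x_j=x$. This gives the second.

\begin{thebibliography}{99}\small
\bibitem{Ag} S. Agmon, Spectral properties of Schr\"odinger operators and
scattering theory, \emph{Ann. Scuola Norm. Sup. Pisa} {\bf 2} (1975), 151--218.
\bibitem{A94} M. Aizenman, Localization at weak disorder: some elementary
bounds, \emph{Rev. Math. Phys.} {\bf 6} (1994), 1163--1182.
\bibitem{AENSS} M. Aizenman, A. Elgart, S. Naboko, J. Schenker, G. Stolz,
Moment analysis for localization in random Schr\"odinger operators,
\emph{Invent. Math.} {\bf 163} (2006), 343--413.
\bibitem{AM} M. Aizenman, S. Molchanov, Localization at large disorder and at
extreme energies: an elementary derivation, \emph{Commun. Math. Phys.}
{\bf 157} (1993), 245--278.
\bibitem{ASFH} M. Aizenman, J. Schenker, R. Friedrich, D. Hundertmark,
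Finite-volume fractional-moment criteria for Anderson localization,
\emph{Commun. Math. Phys.} {\bf 224} (2001), 219--253.
\bibitem{AW} M. Aizenman, S. Warzel, Localization bounds for multiparticle
systems, \emph{Commun. Math. Phys.} {\bf 290} (2009), 903--934.
\bibitem{AWbook} M. Aizenman, S. Warzel, \emph{Random Operators}, Graduate
Studies in Mathematics 168, AMS, 2015.
\bibitem{BMAS} P. Brighi, A. Michailidis, D. Abanin, M. Serbyn, Propagation
of many-body localization in an Anderson insulator, arXiv:2109.07332.
\bibitem{CS} V. Chulaevsky, Y. Suhov, Eigenfunctions in a two-particle
Anderson tight binding model, \emph{Commun. Math. Phys.} {\bf 289} (2009),
701--723.
\bibitem{CH} J.-M. Combes, P. Hislop, Localization for some continuous,
random Hamiltonians in $d$ dimensions, \emph{J. Funct. Anal.} {\bf 124}
(1994), 149--180.
\bibitem{DJLS} R. del Rio, S. Jitomirskaya, Y. Last, B. Simon, Operators with
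singular continuous spectrum, IV, \emph{J. Anal. Math.} {\bf 69} (1996),
153--200.
\bibitem{FSch} J. Fr\"ohlich, J. Schenker, Quantum Brownian motion induced by
thermal noise in the presence of disorder, \emph{J. Math. Phys.} {\bf 57}
(2016), 023305.
\bibitem{Ga} J. Garnett, \emph{Bounded Analytic Functions}, Academic Press,
1981.
\bibitem{HGPB} K. Hyatt, J. Garrison, A. Potter, B. Bauer, Many-body
localization in the presence of a small bath, arXiv:1601.07184.
\bibitem{JL} V. Jak\v{s}i\'c, Y. Last, Spectral structure of Anderson type
Hamiltonians, \emph{Invent. Math.} {\bf 141} (2000), 561--577.
\bibitem{JM} V. Jak\v{s}i\'c, S. Molchanov, Localization of surface spectra,
\emph{Commun. Math. Phys.} {\bf 208} (1999), 153--172.
\bibitem{KN} A. Klein, S. Nguyen, The bootstrap multiscale analysis for the
multi-particle Anderson model, \emph{J. Stat. Phys.} {\bf 151} (2013),
938--973.
\bibitem{Ko} S. Kotani, Lyapunov exponents and spectra for one-dimensional
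random Schr\"odinger operators, \emph{Contemp. Math.} {\bf 50} (1986),
277--286.
\bibitem{KS} H. Kunz, B. Souillard, Sur le spectre des op\'erateurs aux
diff\'erences finies al\'eatoires, \emph{Commun. Math. Phys.} {\bf 78}
(1980), 201--246.
\bibitem{MS} R. Mavi, J. Schenker, Localization in the disordered Holstein
model, \emph{Commun. Math. Phys.} {\bf 364} (2018), 719--764.
\bibitem{Nan} R. Nandkishore, A many body localization proximity effect,
arXiv:1506.05468.
\bibitem{RS} M. Reed, B. Simon, \emph{Methods of Modern Mathematical Physics
III: Scattering Theory}, Academic Press, 1979.
\bibitem{RA} A. Rubio-Abadal et al., Many-body delocalization in the presence
of a quantum bath, arXiv:1805.00056.
\bibitem{Si} B. Simon, Cyclic vectors in the Anderson model, \emph{Rev. Math.
Phys.} {\bf 6} (1994), 1183--1185.
\bibitem{SW} B. Simon, T. Wolff, Singular continuous spectrum under rank one
perturbations and localization for random Hamiltonians, \emph{Commun. Pure
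Appl. Math.} {\bf 39} (1986), 75--90.
\end{thebibliography}
\end{document}
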